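\documentclass[onecolumn,letter]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{condition}{Condition}

\def\cA{{\cal A}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cT{{\cal T}}
\def\rE{{\rm E}}
\def\rP{{\rm P}}
\def\Tr{\mathop{\rm Tr}}
\def\Rcr{R_{\rm cr}}
\def\Lloc{L_{\rm loc}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}
\title{Leaked information in privacy amplification\\ below the critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi bounded the information leaked in privacy amplification by a family of inequalities with a parameter $s\in(0,1]$.
We continue this family to $s\in[1,2]$, using a hash function adapted to the source.
The resulting exponent is strictly better at low rates for every source with $H(A|E)>0$.
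We also prove converse bounds for all hash functions.
Hayashi's exponent was known to be optimal above the critical rate.
We show that it stays optimal on an interval below that rate for all dependent sources with positive probabilities, and for all nondegenerate binary sources.
In the former case we obtain the minimum leaked information up to a factor $1+o(1)$.
For a non-uniform source and a weak eavesdropper, we determine to leading order the rate at which optimality ends.
\end{abstract}

\section{Introduction}
Privacy amplification goes back to Bennett, Brassard and Robert \cite{BBR}.
Alice and Bob share a random number $A$, and Eve holds a correlated random number $E$.
Alice and Bob compress $A$ to a key $f(A)$, which should be almost uniform and almost independent of $E$.
Bennett et al.\ \cite{BBCM} bounded the leaked information under universal$_2$ hashing by the R\'{e}nyi entropy of order 2.
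Hayashi \cite{H11} extended their bound to the order $1+s$ with $0<s\le 1$, and obtained a lower bound $e_H(R)$ for the exponent of the leaked information at key rate $R$.

Hayashi and Tan \cite{HT} proved that no hash function has a better exponent when $R$ is at least a critical rate $\Rcr$.
Li, Yao and Hayashi \cite{LYH} extended this to quantum side information.
They also showed by examples that neither the known lower bound nor the known upper bound is always tight below $\Rcr$, and suggested that $\Rcr$ may be a true critical point.
Exact exponents at low rates are known for averages over sufficiently random ensembles; see \cite{PTM} for the wire-tap channel and \cite{RC,CGLQ} for the trace distance.
Such results do not constrain the best function.

On the other hand, Watanabe \cite{Wat} improved $e_H(R)$ at low rates when $A$ is a uniform bit observed through an erasure channel or a symmetric channel.
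He used expurgated linear codes and left general sources open.
He, Pradhan and Winter \cite{HPW} showed that random coding is not always optimal in the related problem of soft covering.

The first purpose of this paper is to improve Hayashi's bound for general sources.
In Section \ref{s2}, we derive a one-shot bound for $1\le s\le 2$.
It beats $e_H(R)$ below an explicit rate $R_x$, which is positive whenever $H(A|E)>0$.

The second purpose is to find the rates at which no improvement is possible.
In Section \ref{s3}, we show under a mild condition that $e_H(R)$ is the exact exponent on an interval below $\Rcr$.
Barg and McGregor \cite{BM} found the analogous phenomenon in channel coding over the binary symmetric channel.
Our argument is different, since a nonlinear hash function has no associated code.
In Section \ref{s4}, we treat a weak eavesdropper and bound the length of this interval from both sides.
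The two bounds agree to leading order when $A$ is not uniform.

In Section \ref{s5}, we compare our bound with linear hashing.
We do not determine the exponent at all rates, and Section \ref{s6} explains an obstacle.
The theorems are proved in the appendices.

\section{Secret key generation with a fixed function}\label{s2}
\subsection{Formulation and existing bounds}
Let $A$ and $E$ take values in finite sets $\cA$ and $\cE$, with positive marginal distributions.
We write $p_e(a):=P^{A|E}(a|e)$ and use natural logarithms.
For $M\ge2$ and $f:\cA\to\{1,\ldots,M\}$, the leaked information is
\begin{align*}
L(f):=\log M-H(f(A)|E).
\end{align*}
This is the sum of $I(f(A):E)$ and the non-uniformity $\log M-H(f(A))$.
Put
\begin{align*}
y_i(e):=M\sum_{a\in f^{-1}(i)}p_e(a),\qquad \phi(y):=y\log y-y+1 .
\end{align*}
Then, by Jensen's inequality,
\begin{align}
L(f)=\frac1M\sum_i\rE\,\phi(y_i(E))\le\log(1+\chi^2(f)),
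\qquad \chi^2(f):=\frac1M\sum_i\rE(y_i(E)-1)^2. \label{Lchi}
\end{align}

Let $\tilde H_{1+s}:=-\log\sum_{a,e}P^E(e)p_e(a)^{1+s}$ and $H_2:=\tilde H_2$.
The main theorem of \cite{H11} states that a universal$_2$ ensemble satisfies
\begin{align}
\rE_f L(f)\le \frac{M^se^{-\tilde H_{1+s}}}{s},\qquad 0<s\le1. \label{hay}
\end{align}

For the $n$-fold i.i.d.\ source, let $L_n^*$ be the minimum of $L(f)$ over all $f:\cA^n\to\{1,\ldots,M_n\}$, and put
\begin{align*}
\Delta_n:=M_ne^{-nH_2}.
\end{align*}
We say that $\{M_n\}$ has rate $R>0$ if $\frac1n\log M_n\to R$.
The optimal exponent $e_L(R)$ is the supremum of $\limsup_n\frac{-1}{n}\log L_n^*$ over such sequences.
By (\ref{hay}), we have $L_n^*\le\Delta_n$ and
\begin{align*}
e_L(R)\ge e_H(R):=\max_{0\le s\le1}(\tilde H_{1+s}-sR).
\end{align*}
The converse bound of \cite{HT,LYH} is the supremum of the same expression over all $s\ge0$.
The two bounds agree exactly when $R$ is at least
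\begin{align*}
\Rcr:=\frac{d\tilde H_{1+s}}{ds}\Big|_{s=1}=-\sum_{a,e}Q(a,e)\log p_e(a),
\qquad Q(a,e):=e^{H_2}P^E(e)p_e(a)^2 .
\end{align*}
For $R\le\Rcr$, we have $e_H(R)=H_2-R$.

\subsection{Method based on vector balancing}
Define the vectors $v_a:=(\sqrt{P^E(e)}\,p_e(a))_{e}\in\bR^{\cE}$ and their Gram matrix $K(a,a'):=\langle v_a,v_{a'}\rangle$.
The case $s=1$ of (\ref{hay}) uses only $\Tr K=e^{-H_2}$.
To use the whole matrix, we define
\begin{align*}
\Gamma_s:=\inf_X\Bigl\|\bigl(\langle v_a,X^{1-s}v_a\rangle\bigr)_{a\in\cA}\Bigr\|_{\frac1{2-s}},
\qquad 1\le s\le2 .
\end{align*}
Here $X$ ranges over the positive definite matrices on $\bR^{\cE}$ with trace one.
The norm is the $\ell^{1/(2-s)}$ norm, which is the maximum norm for $s=2$.
Note that $\Gamma_1=e^{-H_2}$.
The following theorem is proved in Appendix \ref{a1}.

\begin{thm}\label{t1}
For every $P^{A,E}$ and $M$, there is a function $f:\cA\to\{1,\ldots,M\}$ such that
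\begin{align}
L(f)\le\log\bigl(1+(M-1)^s\,\Gamma_s\bigr)\qquad\hbox{for all }1\le s\le2. \label{main}
\end{align}
\end{thm}

The function depends on $P^{A,E}$, unlike the ensemble in (\ref{hay}).
The same proof applies when Eve holds quantum states $\rho_a$ with average $\rho$.
One takes the Hermitian matrices $v_a=P^A(a)\rho^{-1/4}\rho_a\rho^{-1/4}$ as the vectors, and bounds the relative entropy by the sandwiched divergence of order 2 in place of (\ref{Lchi}).

Let $\hat K:=K/\Tr K$. Its diagonal is the marginal $Q^A$.
Letting $X$ tend to $\sum_av_av_a^T/\Tr K$, we obtain the closed form
\begin{align}
\Gamma_s\le e^{-H_2}\Bigl(\sum_a\bigl[\hat K^{2-s}(a,a)\bigr]^{\frac1{2-s}}\Bigr)^{2-s},\qquad 1\le s<2, \label{closed}
\end{align}
where $\hat K^{2-s}$ is the matrix power.
We put $S(\hat K):=-\Tr\hat K\log\hat K$ and
\begin{align*}
R_x:=H(Q^A)-S(\hat K).
\end{align*}

\begin{cor}\label{c1}
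Every source satisfies
\begin{align}
e_L(R)\ge\sup_{1\le s\le2}(-\log\Gamma_s-sR). \label{exp}
\end{align}
The right hand side is strictly larger than $e_H(R)$ for $R<R_x$.
Moreover, $R_x>0$ if and only if $H(A|E)>0$.
\end{cor}

\begin{IEEEproof}
Choosing $X^{\otimes n}$ shows that $\Gamma_s$ of the $n$-fold source is at most $\Gamma_s^n$. This gives (\ref{exp}).

The matrix $\hat K$ is the Gram matrix of the vectors $(\sqrt{Q(a,e)})_e$.
Holevo's bound therefore gives $S(\hat K)\ge I(A:E)_Q$, so that $R_x\le H(A|E)_Q\le\Rcr$.
Hence, for $R<R_x$, the term $s=1$ in (\ref{exp}) equals $e_H(R)$.
The logarithm of the right hand side of (\ref{closed}) has derivative $-R_x$ at $s=1$, so a slightly larger $s$ does strictly better.

Finally, $R_x$ is the quantum relative entropy between $\hat K$ and its diagonal part.
It vanishes exactly when $K$ is diagonal, that is, when $E$ determines $A$.
\end{IEEEproof}

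\section{Exact exponent below the critical rate}\label{s3}
Next, we bound $L(f)$ from below for arbitrary $f$, under the following condition.

\begin{condition}\label{C1}
There are two values of $E$, named $0$ and $1$, such that $p_0\neq p_1$ and the support of $p_1$ is contained in that of $p_0$.
\end{condition}

This holds whenever $I(A:E)>0$ and some value of $E$ is compatible with every value of $A$.
Thus it covers all dependent sources with positive probabilities and all nontrivial erasure channels.
It also covers all sources with $|\cA|=2$, $I(A:E)>0$ and $H(A|E)>0$.

\begin{thm}\label{t2}
Under Condition \ref{C1}, there are $\delta_0>0$ and $c>0$ with the following property.
If $\{M_n\}$ has rate $R\in(\Rcr-\delta_0,\Rcr)$, then
\begin{align}
c\,n^{-|\cE|-1}\Delta_n\le L_n^*\le\Delta_n \label{poly}
\end{align}
for large $n$. In particular, $e_L(R)=e_H(R)$.
If in addition $\sum_ap_0(a)p_1(a)\ne\sum_ap_0(a)^2$, then
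\begin{align}
L_n^*=\bigl(\tfrac12+o(1)\bigr)\Delta_n. \label{half}
\end{align}
\end{thm}

The proof is given in Appendices \ref{a2}--\ref{a4}.
When $p_0$ and $p_1$ have the same support, the additional hypothesis holds for at least one of their two orderings.
Hence (\ref{half}) holds for every dependent source with positive probabilities.
For such sources, a uniformly random function is optimal up to a factor $1+o(1)$ on this interval.

Some condition on the supports is needed.
Let $A$ be uniform on $\mathbb{Z}_4$, and let $E$ be $A$ plus an independent uniform bit.
Then $\Rcr=\log2$, and the parity of $A$ is a perfect key.

\section{The case of a weak eavesdropper}\label{s4}
The constant $\delta_0$ produced by the proof of Theorem \ref{t2} is very small.
When Eve's correlation is weak, we can find the true length of the interval.
Fix positive distributions $p$ on $\cA$ and $q$ on $\cE$.
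Fix also a nonzero function $\kappa$ with $\sum_ap(a)\kappa(a,e)=0$ for all $e$ and $\sum_eq(e)\kappa(a,e)=0$ for all $a$.
For small $\varepsilon>0$, we consider
\begin{align*}
P^{A,E}(a,e)=p(a)q(e)(1+\varepsilon\kappa(a,e)),
\end{align*}
and put
\begin{align*}
\nu(a):=\sum_eq(e)\kappa(a,e)^2,\qquad
\nu:=\frac{\sum_ap(a)^2\nu(a)}{\sum_ap(a)^2},\qquad
\delta_\varepsilon:=\nu\varepsilon^2\log\frac1\varepsilon .
\end{align*}

\begin{thm}\label{t3}
For every $\eta\in(0,1)$, the following hold for all sufficiently small $\varepsilon$.

(1) If $0<\Rcr-R\le(1-\eta)\delta_\varepsilon$, then (\ref{half}) holds for every $\{M_n\}$ of rate $R$. In particular, $e_L(R)=e_H(R)$.

(2) If $p$ is not uniform and $\Rcr-R\ge(1+\eta)\delta_\varepsilon$, then $e_L(R)>e_H(R)$.

(3) If $p$ is uniform and $\Rcr-R\ge(2+\eta)\delta_\varepsilon$, then $e_L(R)>e_H(R)$.
\end{thm}

The proof is given in Appendix \ref{a5}.
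Thus, for non-uniform $p$, Hayashi's exponent stops being optimal at the rate $\Rcr-(1+o(1))\delta_\varepsilon$.
For uniform $p$, a factor of two remains.
In that case, the previously known interval $[\Rcr,H(A|E)]$ has length $O(\varepsilon^2)$, so (1) enlarges it by an unbounded factor.

The same appendix shows that $e_L(R)>e_H(R)$ for all $R<\Rcr$ when $A$ and $E$ are independent.
Hence, for a source with positive probabilities, Hayashi's exponent is optimal somewhere below $\Rcr$ if and only if $I(A:E)>0$.

\section{Comparison with linear hashing}\label{s5}
Let $\cA$ be a finite field $\bF$ with a nontrivial additive character $\zeta$.
Put $\lambda(c):=\sum_{a,a'}K(a,a')\zeta(c(a-a'))\ge0$ for $c\in\bF$.
For a linear function $f(a)=Ga$ on $\bF^n$, orthogonality of characters gives
\begin{align}
\chi^2(f)=\sum_{u\neq0}\prod_{j=1}^n\lambda((u^TG)_j). \label{lin}
\end{align}
Following Gallager \cite{Gal}, we bound the power $1/s$ of this sum term by term and average over $G$. This yields
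\begin{align}
e_L(R)\ge\sup_{s\ge1}\Bigl(-s\log\frac{\sum_c\lambda(c)^{1/s}}{|\bF|}-sR\Bigr). \label{elin}
\end{align}
For the two families of sources in \cite{Wat}, this is Watanabe's exponent.

In the common range $1\le s\le2$, the bound (\ref{exp}) is always at least as good.
To see this, write the norm in $\Gamma_s$ as $\max_D\sum_aD(a,a)^{s-1}\langle v_a,X^{1-s}v_a\rangle$, where $D$ ranges over diagonal density matrices.
The sum is concave in $D$ and convex in $X$.
The minimax theorem and the identity $\inf_X\Tr X^{1-s}Y=(\Tr Y^{1/s})^s$ give
\begin{align}
\Gamma_s^{1/s}=\max_D\Tr\bigl(D^{\frac{s-1}2}KD^{\frac{s-1}2}\bigr)^{1/s}\le\frac{\sum_c\lambda(c)^{1/s}}{|\bF|}. \label{dual}
\end{align}
The last step is the monotonicity of the sandwiched R\'{e}nyi divergence of order $1/s\ge1/2$ \cite{FL} under the measurement in the Fourier basis.
Up to normalization, the maximum in (\ref{dual}) defines the R\'{e}nyi relative entropy of coherence of $\hat K$ \cite{ZHC}.

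The inequality can be strict.
Let $P^A=(3/4,1/4)$, and let Eve observe $A$ through an erasure channel with erasure probability $4/5$.
Then $\Rcr\approx0.284$.
The bound (\ref{elin}) improves on $e_H$ only below $0.095$, whereas $R_x\approx0.123$.

The values $s>2$ in (\ref{elin}) remain useful at very low rates.
For a uniform bit $A$ and any $E$ with $\lambda:=\lambda(1)>0$, they give the exact limit
\begin{align}
\lim_{R\to0}e_L(R)=\tfrac12\log\tfrac1\lambda . \label{zero}
\end{align}
The lower bound follows by letting $s\to\infty$.
The upper bound is Plotkin's argument.
For arbitrary $f$ and $S\subset\{1,\ldots,n\}$, put
$B_S:=M\sum_i(\rE[1\{f(A^n)=i\}(-1)^{\sum_{j\in S}A_j}])^2$.
Then
\begin{align*}
B_\emptyset\ge1,\qquad \sum_SB_S=M,\qquad \sum_{S\ni j}B_S\le\frac M2,\qquad 1+\chi^2(f)=\sum_SB_S\lambda^{|S|}.
\end{align*}
If $\chi^2(f)\le1$ and $M>2$, then $B_\emptyset\le2$, and convexity gives $\chi^2(f)\ge(M-2)\lambda^{nM/(2M-4)}$.
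Also $L(f)\ge\chi^2(f)/(2M)$ by (\ref{phi1}) below.
Thus $e_L(R)\le\max\{R,\frac12\log\frac1\lambda\}$, which proves (\ref{zero}).

\section{Discussion}\label{s6}
We have shown that Hayashi's exponent can be improved for all $R<R_x$.
Under Condition \ref{C1}, it cannot be improved on an interval below $\Rcr$.

The function $e_L(R)$ remains undetermined at the other rates.
One might conjecture that it is the maximum of $e_H$, (\ref{exp}) and (\ref{elin}). This is false in general.
Let $A$ be uniform on $\bF$, and let Eve learn $A$ with probability $\lambda$ and see an erasure otherwise.
Then (\ref{dual}) holds with equality.
For fixed $R<\log|\bF|$ and small $\lambda$, all three bounds are at most $d_{GV}(R)\log\frac1\lambda$, where $d_{GV}(R)$ is the Gilbert--Varshamov relative distance.
By (\ref{lin}), linear codes of rate $R$ and relative distance $d$ give $e_L(R)\ge d\log\frac1\lambda-R$.
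For $|\bF|=49$, there are codes with $d>d_{GV}(R)$ \cite{TVZ}, so the conjecture fails.
For binary erasure sources, the conjecture would imply that the Gilbert--Varshamov bound is asymptotically optimal for binary linear codes, which is a long-standing open problem.

\appendices

\section{Proof of Theorem \ref{t1}}\label{a1}
We round a fractional function to a true one.
The procedure is a deterministic $M$-colour variant of the Gram--Schmidt walk \cite{BDGL}.
For $M=s=2$, the resulting inequality for vectors is essentially Banaszczyk's \cite{Ban}.

Order $\cA$, and let $\epsilon_1,\ldots,\epsilon_M$ be the standard basis of $\bR^M$.
For a family $Y=(Y_a)$ of probability vectors in $\bR^M$, put
\begin{align*}
Z(Y):=\sum_av_a\otimes(Y_a-{\bf1}/M).
\end{align*}
If $Y_a=\epsilon_{f(a)}$ for all $a$, then $\chi^2(f)=M\|Z(Y)\|^2$.
We start from $Y_a={\bf1}/M$, where $Z=0$, and process the elements $a$ in increasing order.
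In phase $a$, we set $\ell_a=0$ and repeat the following step until $Y_a$ is a basis vector.

Choose $i\ne j$ in the support of $Y_a$, and put $g:=v_a\otimes(\epsilon_i-\epsilon_j)/\sqrt2$.
Let $W$ be the span of all $v_b\otimes(\epsilon_{i'}-\epsilon_{j'})$ with $b>a$ and $i',j'$ in the support of $Y_b$.
Let $\ell$ be the distance from $g$ to $W$.
If $\ell>\ell_a$, set $\ell_a:=\ell$ and $g_a:=g$.

By the definition of $W$, there is a direction $U=(U_b)$ with $\|\sum_bv_b\otimes U_b\|=\ell$ and the following properties.
We have $U_b=0$ for $b<a$ and $U_a=(\epsilon_i-\epsilon_j)/\sqrt2$.
Each $U_b$ has sum zero and is supported on the support of $Y_b$.
The quantity
\begin{align*}
\Phi:=\|Z(Y)\|^2+\ell_a^2(1-\|Y_a\|^2)
\end{align*}
is concave along $Y+\tau U$, because the coefficient of $\tau^2$ is $\ell^2-\ell_a^2\le0$.
The feasible values of $\tau$ form a compact interval with $0$ in its interior.
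We move to an endpoint at which $\Phi$ has not increased.

In each step, a positive entry of $Y$ becomes zero, and zero entries stay zero.
So the procedure ends with a function $f$.
During phase $a$, the quantity $\Phi$ increases only when $\ell_a$ is updated, and by at most $(1-1/M)\ell_a^2$ in total.
It equals $\|Z\|^2$ at both ends of the phase. Hence
\begin{align}
\chi^2(f)\le(M-1)\sum_a\ell_a^2. \label{suml}
\end{align}

Now consider only the elements with $\ell_a>0$.
Since supports only shrink, every $g_b$ with $b>a$ lies in the space $W$ that was used for the final value of $g_a$.
Gram--Schmidt orthogonalization in decreasing order therefore gives orthonormal vectors $o_a$ with $\langle g_a,o_a\rangle\ge\ell_a$.
They lie in $\bR^{\cE}\otimes{\bf1}^\perp$.
So, for any $X$ in the definition of $\Gamma_s$, the numbers $x_a:=\langle o_a,(X\otimes I)o_a\rangle$ satisfy $\sum_ax_a\le M-1$.
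The Schwarz inequality and the concavity of $x^{s-1}$ give
\begin{align*}
\ell_a^2\le\langle g_a,(X^{1-s}\otimes I)g_a\rangle\langle o_a,(X^{s-1}\otimes I)o_a\rangle
\le\langle v_a,X^{1-s}v_a\rangle\,x_a^{s-1}.
\end{align*}
By H\"{o}lder's inequality, $\sum_a\ell_a^2\le(M-1)^{s-1}\Gamma_s$.
Together with (\ref{suml}) and (\ref{Lchi}), this proves (\ref{main}).

\section{A filter with a positive kernel}\label{a2}
We use two inequalities, valid for $y\ge0$ and real $\psi$:
\begin{align}
\phi(y)&\ge\frac{(y-1)^2}{2\max\{1,y\}}, \label{phi1}\\
\phi(y)&\ge\psi\cdot(y-1)-(e^\psi-1-\psi). \label{phi2}
\end{align}
The first follows from $\phi''(y)=1/y$, and the second is convex duality.
The choice $\psi=1$ gives $y\le2+\phi(y)$.

Consider a product of $m$ finite probability spaces, with inner product $\langle u,u'\rangle=\rE uu'$.
Every function has an orthogonal decomposition $u=\sum_Su_S$ over $S\subset\{1,\ldots,m\}$.
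Here $u_S$ depends only on the coordinates in $S$ and has mean zero in each of them.
For $0<\vartheta\le1$, we call $g$ a {\it $\vartheta$-product} if it is a positive multiple of $\prod_j(1+b_j)$, where $b_j$ depends only on coordinate $j$, $\rE b_j=0$ and $\rE b_j^2\le\vartheta$.

The next lemma suppresses the constant component while keeping inner products nonnegative.
Its use of a squared polynomial is borrowed from the classical bounds for designs \cite{Del}.

\begin{lem}\label{l1}
For each integer $w\ge1$, there is $h:\{0,\ldots,m\}\to[0,1]$ such that $\Lambda u:=\sum_Sh(|S|)u_S$ has the following properties.

(i) $\langle g,\Lambda g'\rangle\ge0$ for all $\vartheta$-products $g$ and $g'$.

(ii) $h(0)\le(3m\vartheta^2/w)^w$.

(iii) Fix $\eta>0$. As $w\to\infty$, we have $\langle g,\Lambda g\rangle=(1-o(1))\|g\|^2$ uniformly over the $\vartheta$-products with $\sum_j\rE b_j^2\ge(1+\vartheta)(2+\eta)w$.
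\end{lem}

\begin{IEEEproof}
Choose $\xi\in(0,\vartheta]$ with $2\xi/(1+\xi^2)=\vartheta$.
Given $S$, form random sets $U,U'$ by treating the elements independently as follows.
An element of $S$ goes into exactly one of the two sets, chosen by a fair coin.
Any other element goes into both with probability $\xi^2/(1+\xi^2)$, and into neither otherwise.
Define $h(|S|):=\rP\{|U|\ge w,\ |U'|\ge w\}$.

Write $z^U:=\prod_{j\in U}z_j$. For $z\in\{\pm1\}^m$, expanding the square gives
\begin{align*}
(1+\xi^2)^{-m}\Bigl(\sum_{|U|\ge w}\xi^{|U|}z^U\Bigr)^2=\sum_Sh(|S|)\vartheta^{|S|}z^S .
\end{align*}
The right hand side is affine in each $z_j$, so it is nonnegative on $[-1,1]^m$.
The choice $z_j=\rE b_jb_j'/\vartheta$ proves (i).
The bound $h(0)\le\binom mw\xi^{2w}$ proves (ii).

For (iii), note that $\langle g,\Lambda g\rangle/\|g\|^2$ is the mean of $h(|S|)$ when $S$ contains each $j$ independently with probability $\rE b_j^2/(1+\rE b_j^2)$.
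By Chebyshev's inequality, $|S|\ge(2+\eta/2)w$ with probability $1-o(1)$.
For such $S$, the same inequality applied to the fair coins gives $h(|S|)=1-o(1)$.
\end{IEEEproof}

We apply the lemma to a sum $y=\sum_a\mu(a)g_a$ of $\vartheta$-products with $\mu(a)\ge0$.
Let $G$ be a set of indices to which (iii) applies, and put
\begin{align}
u:=\sum_{a\in G}\mu(a)g_a,\quad \psi:=\Lambda u,\quad x:=\langle u,\Lambda u\rangle,\quad
\omega:=\sum_{a\in G}\mu(a),\quad\sigma:=\sum_{a\in G}\mu(a)^2\|g_a\|^2. \label{defs}
\end{align}
Then (i), (iii) and $0\le h\le1$ give
\begin{align}
\langle\psi,y-1\rangle\ge x-h(0)\rE u,\qquad
\|\psi\|^2\le x\le\langle y,\Lambda y\rangle,\qquad x\ge(1-o(1))\sigma. \label{test}
\end{align}

\section{Uniformly random functions}\label{a3}
We show that $L_n^*\le(\frac12+o(1))\Delta_n$ for every source and every rate $R<\Rcr$.
From now on, $M=M_n$.

Choose $f$ uniformly at random. Fix $e\in\cE^n$ and put $V(e):=M\sum_ap_e(a)^2$.
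Then $y=y_1(e)$ has mean one, and it is a sum of independent nonnegative terms whose second moments add up to $V(e)$.
The inequality $e^{-t}\le1-t+t^2/2$ for $t\ge0$ therefore gives $\rP\{y<1-\eta\}\le e^{-\eta^2/(2V(e))}$ for $0<\eta<1$.
We also have
\begin{align*}
\phi(y)\le(y-1)^2,\qquad \phi(y)\le\frac{(y-1)^2}{2(1-\eta)}+1\{y<1-\eta\}.
\end{align*}
Hence $\rE_f\phi(y)/V(e)$ is always at most $1$, and is at most $\frac12+o(1)$ as $V(e)\to0$.

The weights $(P^E)^n(e)V(e)/\Delta_n$ form the distribution $(Q^E)^n$.
Under it, $\frac1n\log V$ converges in probability to $R+\rE_Q\log\sum_ap_E(a)^2$.
This limit equals $R-\Rcr-\sum_eQ^E(e)D(Q(\cdot|e)\|p_e)$, which is negative.
The claim follows.

\section{Proof of Theorem \ref{t2}}\label{a4}
It remains to bound $L=L(f)$ from below for an arbitrary $f$.
On the support of $p_0$, put $\varrho:=p_1/p_0$ and $r:=\varrho-1$. Fix $B\ge2$ with $\varrho\le B$.
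Under $Q(\cdot|0)$, the means of $\varrho$, $\varrho^2$ and $r^2$ are
\begin{align*}
\alpha:=\frac{\sum_ap_0(a)p_1(a)}{\sum_ap_0(a)^2},\qquad
\beta:=\frac{\sum_ap_1(a)^2}{\sum_ap_0(a)^2},\qquad
\nu_0:=\beta-2\alpha+1>0.
\end{align*}
Let $\delta:=\Rcr-R$ and
\begin{align*}
k:=\lfloor c_1\delta n\rfloor,\qquad l:=\lfloor c_2\delta n\rfloor,\qquad\pi:=c_3\delta .
\end{align*}
We choose $c_1,c_2,c_3,\delta_0$ in this order, each sufficiently small.
Then we fix $\delta<\delta_0$ and let $n\to\infty$.
The positive constants $c,C$ and those in $O(\cdot)$ depend only on the source, and may change from line to line.
All $o(\cdot)$ terms are uniform.

\subsection{Hiding a small part of Eve's data}
Let $\bar P(0):=P^E(0)/(1-\pi)$ and $\bar P(1):=P^E(1)-\pi\bar P(0)$, and let $\bar P=P^E$ elsewhere.
Draw $\bar e$ from $\bar P^n$.
Let $J$ be the set of positions of its zeros, and $m:=|J|$.
Let $T\subset J$ contain each position independently with probability $\pi$, and let $T_j$ be the indicator of $j\in T$.
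Changing the zeros in $T$ into ones gives a sequence $\bar e^T$ with distribution $(P^E)^n$.

Fix $\bar e$ and a key value $i$. By Condition \ref{C1},
\begin{align*}
y(T):=y_i(\bar e^T)=\sum_a\mu(a)g_a(T),\qquad
\mu(a):=Mp_{\bar e}(a),\qquad g_a(T):=\prod_{j\in T}\varrho(a_j),
\end{align*}
where the sum is over $a\in f^{-1}(i)$ with $\mu(a)>0$.
We write $\rE$ for the expectation over $T$, and $\bE$ for that over $\bar e$ and a uniform $i$.
Then $L=\bE\Lloc$ with $\Lloc:=\rE\phi(y(T))$.

The weights $\bar P^n(\bar e)\mu(a)^2\|g_a\|^2/(M\Delta_n)$ form a product distribution $\bar Q^n$ on the pairs $(a,\bar e)$.
Here $\bar Q$ has the same support as $Q$, and $\bar Q=Q+O(\pi)$.
Call a pair in the support {\it good} if its joint type is within $\pi$ of $\bar Q$ in every entry.
Call $\bar e$ {\it typical} if it occurs in a good pair.
Let $G$ be the set of $a\in f^{-1}(i)$ for which $(a,\bar e)$ is good, and use the notation (\ref{defs}).
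By the law of large numbers, $\bE\sigma=(1-o(1))\Delta_n$.

A good pair has $\mu(a)=e^{-n\delta+O(\pi n)}$ and $\|g_a\|^2=e^{O(\pi n)}$.
Hence, if $G\ne\emptyset$,
\begin{align}
e^{-3n\delta}\le\sigma\le\omega e^{-n\delta/2}. \label{sig}
\end{align}
A good pair also has $m\ge cn$, and the averages of $\varrho(a_j)$ and $r(a_j)^2$ over $J$ are $\alpha+O(\pi)$ and $\nu_0+O(\pi)$.

Every $g_a$ is a $\vartheta$-product with $\vartheta=2B^2\pi$ and $b_j=r(a_j)(T_j-\pi)/(1+\pi r(a_j))$.
We apply Lemma \ref{l1} with $w=\lceil\nu_0\pi m/4\rceil$.
Then (iii) applies to all $a\in G$, and
\begin{align}
h(0)\le(C\pi)^{c\pi n}\le e^{-5n\delta} \label{h0}
\end{align}
when $\delta_0$ is small.
With $\zeta:=e^{6/c_2}$ and $2B^2\zeta c_3\le1$, we also have
\begin{align}
\rE\bigl[(2B^2)^{|T|}1\{|T|>l\}\bigr]\le\zeta^{-l-1}e^{2B^2\zeta\pi n}\le e^{-5n\delta}. \label{tail}
\end{align}

\subsection{Removing exceptional cases}
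Let $\rE_j$ be the average over all subsets of $J$ of size $j$.
Put $d_j:=\rE_j\phi(y)$ and $d:=\sum_{j\le k}d_j$.
Let $\cT_0$ be a type class of typical sequences, each with $m$ zeros and $m_1$ ones.
Let $\cT_j$ be the class obtained by changing $j$ zeros into ones, and $P_j:=(P^E)^n(\cT_j)$.
Changing $j$ random zeros of a uniform element of $\cT_0$ gives a uniform element of $\cT_j$. Hence
\begin{align}
\sum_{j\le k}P_j\,\bE[d_j|\cT_0]\le L,\qquad \bar P^n(\cT_0)\,\rP\{|T|=j\}\le P_j. \label{types}
\end{align}
Since $Q^E(0)/Q^E(1)=P^E(0)/(\beta P^E(1))$, we have
\begin{align}
\frac{P_{j+1}}{P_j}=\frac{(m-j)P^E(1)}{(m_1+j+1)P^E(0)}=\frac1\beta+O(\delta)\qquad(j<k). \label{ratio}
\end{align}
Thus $\bar P^n(\cT_0)\le(1-\pi)^{-n}P_0\le C^kP_j$ for $j\le k$.
Summing over the polynomially many types gives $\bE[d\,1\{\bar e\hbox{ typical}\}]\le C^kL$.

Call $(\bar e,i)$ {\it regular} if $G\ne\emptyset$ and $d\le(9B)^{-k}$.
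If $G\ne\emptyset$ but $(\bar e,i)$ is not regular, then $\omega\le y(\emptyset)\le2+d\le3(9B)^kd$.
By (\ref{sig}), such cases contribute at most $e^{-n\delta/2}C^kL$ to $\bE\sigma$.
For small $c_1$, we conclude that
\begin{align}
\bE[\sigma1\{\hbox{regular}\}]\ge(1-o(1))\Delta_n-o(1)L. \label{reg}
\end{align}

From now on, $(\bar e,i)$ is regular. Then $y(\emptyset)<2$, and (\ref{phi1}) gives
\begin{align}
y(T)\le2B^{|T|},\qquad \chi_j:=\rE_j(y-1)^2\le4B^kd_j\le4\cdot9^{-k}\quad(j\le k). \label{flat}
\end{align}
Also $\rE u\le\rE y\le2e^{B\pi n}$.
By (\ref{sig}) and (\ref{h0}), both $h(0)\rE u$ and $h(0)(\rE y)^2$ are $o(\sigma)$.

\subsection{The case $\alpha\neq1$}
Let $\theta=\pm1/B$ have the sign of $\alpha-1$. Then $1+\theta r\ge0$.
For $|T|=k$,
\begin{align*}
\sum_a\mu(a)\prod_{j\in T}(1+\theta r(a_j))=\sum_{S\subset T}\theta^{|S|}(1-\theta)^{k-|S|}y(S).
\end{align*}
The coefficients on the right have sum $1$ and absolute sum at most $2^k$.
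By (\ref{flat}), the average of this expression over $T$ is at most $2$.

For $a\in G$, the average of $1+\theta r(a_j)$ over $J$ is $1+|\alpha-1|/B+O(\delta)$.
This remains true after deleting up to $k$ positions.
Drawing the elements of $T$ one at a time, we see that the product has mean at least $e^{ck}$.
Hence $\omega\le2e^{-ck}$.

Bounding the components of $g_a$ in absolute value gives
\begin{align*}
|\Lambda g_a(T)|\le\prod_{j\in J}\bigl(1+\pi r(a_j)+|r(a_j)||T_j-\pi|\bigr)\le e^{2B\pi n}(2B)^{|T|}.
\end{align*}
Thus $|\psi(T)|\le e^{-ck/2}(2B)^{|T|}$.
For small $c_2$, this is $o(1)$ on $\{|T|\le l\}$.
We apply (\ref{phi2}) on that set.
By (\ref{tail}) and (\ref{flat}), its complement contributes only $o(\sigma)$ to $\langle\psi,y-1\rangle$.
So (\ref{test}) gives
\begin{align*}
\Lloc\ge\langle\psi,y-1\rangle-(\tfrac12+o(1))\|\psi\|^2-o(\sigma)\ge(\tfrac12-o(1))\sigma .
\end{align*}
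With (\ref{reg}) and Appendix \ref{a3}, this proves (\ref{half}), and hence (\ref{poly}).

\subsection{The case $\alpha=1$}
Here $\beta=1+\nu_0>1$. By (\ref{test}),
$\|y-1\|^2\ge\langle y,\Lambda y\rangle-h(0)(\rE y)^2\ge(1-o(1))\sigma$.
Using (\ref{tail}), we obtain
\begin{align}
\sigma\le2\sum_{j\le l}\rP\{|T|=j\}\chi_j. \label{chilow}
\end{align}
It remains to bound $\chi_j$ by the quantities $d_t$, which requires control of the large values of $y$.

Call two indices $a,a'$ of the sum $y$ {\it close} if the average of $\varrho(a_j)\varrho(a_j')$ over $J$ exceeds $\beta^{1/3}$.
Drawing positions one at a time as above, we have $\rE_kg_ag_{a'}\ge e^{ck}$ for close pairs.
Since $\rE_ky^2\le2$ by (\ref{flat}), a small $c_2$ gives
\begin{align}
\sum_{a,a'\ {\rm close}}\mu(a)\mu(a')\le2e^{-ck}\le B^{-2l}. \label{close}
\end{align}

Order $J$ uniformly at random, and let $y^{(t)}$ be the value of $y$ on the set of the first $t$ positions.
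Put $\gamma:=\beta^{1/2}$.
For a pair that is not close, each of the first $l$ positions multiplies $g_ag_{a'}$ by a factor whose conditional mean is at most $\beta^{1/3}m/(m-l)\le\gamma$.
The close pairs contribute at most $1$ to $y^2$, by (\ref{close}).
Hence, for $t\le j\le l$,
\begin{align*}
\rE\bigl[(y^{(j)})^2\,\big|\,\hbox{first $t$ positions}\bigr]\le1+\gamma^{j-t}(y^{(t)})^2 .
\end{align*}

Let $\tau$ be the first $t$ with $y^{(t)}\ge2$.
Then $\tau\ge1$, $y^{(\tau)}\le2B$ and $\rP\{\tau=t\}\le d_t/\phi(2)$.
On $\{\tau>j\}$, (\ref{phi1}) gives $(y^{(j)}-1)^2\le4\phi(y^{(j)})$. Therefore
\begin{align*}
\chi_j\le4d_j+\sum_{t\le j}\frac{d_t}{\phi(2)}(2+4B^2\gamma^{j-t})\le C\sum_{t\le j}\gamma^{j-t}d_t .
\end{align*}
By (\ref{ratio}), $\gamma^{j-t}P_j\le P_t$.
We insert these bounds in (\ref{chilow}), use (\ref{types}), and sum over $j$ and $\cT_0$.
This gives
\begin{align*}
\bE[\sigma1\{\hbox{regular}\}]\le C(n+1)^{|\cE|+1}L .
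\end{align*}
Now (\ref{reg}) proves (\ref{poly}).

\section{Proof of Theorem \ref{t3}}\label{a5}
Put $\delta:=\Rcr-R$.
The constants $c,C,c_0,C_1$ depend only on $p,q,\kappa$.
We fix $\varepsilon$ and $R$ before letting $n\to\infty$.
Expanding in $\varepsilon$ gives
\begin{align}
Q^A(a)=\frac{p(a)^2}{\sum_{a'}p(a')^2}+O(\varepsilon^2),\qquad
\Rcr=-\rE_Q\log p(A)+O(\varepsilon^2). \label{weak}
\end{align}
We use the hypercontractive inequality \cite[Ch.~10]{OD}.
For a fixed finite probability space and $\rho>2$, there is $D_\rho\ge1$ such that every function on every power of that space satisfies
\begin{align}
(\rE|u|^\rho)^{2/\rho}\le\sum_SD_\rho^{|S|}\|u_S\|^2. \label{hyp}
\end{align}

\subsection{Proof of (1)}
For a small constant $c_0$, put $m:=\min\{n,\lfloor c_0\delta n/\varepsilon^2\rfloor\}$ and $N:=\varepsilon^2m$.
For small $\varepsilon$ and large $n$, either value of the minimum gives
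\begin{align}
N/c_0\le n\delta\le(1-\eta)\nu N\log(1/\varepsilon). \label{N}
\end{align}
Fix $f$, a key value $i$, and $\bar e=(e_{m+1},\ldots,e_n)$.
As a function on $(\cE^m,q^m)$, we have $y:=y_i=\sum_{a\in f^{-1}(i)}\mu(a)g_a$, where
\begin{align*}
\mu(a):=M\prod_{j\le m}p(a_j)\prod_{j>m}p_{e_j}(a_j),\qquad
g_a:=\prod_{j\le m}(1+\varepsilon\kappa(a_j,e_j)).
\end{align*}
As before, $L(f)=\bE\Lloc$ with $\Lloc=\rE\phi(y)$, where $\bE$ averages over $\bar e$ and $i$.

Let $G$ consist of the $a\in f^{-1}(i)$ with $|\log\mu(a)+n\delta|\le CN$ and $\sum_{j\le m}\nu(a_j)\ge(1-\eta/4)\nu m$.
The weights $q^{n-m}(\bar e)\mu(a)^2\|g_a\|^2/(M\Delta_n)$ form a marginal of $Q^n$.
So (\ref{weak}) and the law of large numbers give $\bE\sigma=(1-o(1))\Delta_n$.
By Appendix \ref{a3}, it suffices to show that $\Lloc\ge(\frac12-o(1))\sigma$ whenever $G\ne\emptyset$.
Since $1\le\|g_a\|^2\le e^{CN}$, we have
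\begin{align}
\omega e^{-n\delta-CN}\le\sigma\le\omega e^{-n\delta+CN}. \label{sig2}
\end{align}

Apply Lemma \ref{l1} with $\vartheta=C\varepsilon^2$ and $w=\lceil(1-\eta/2)\nu N/2\rceil$.
Then (iii) applies to all $a\in G$, and $h(0)\le(C\varepsilon^2)^w$.
By (\ref{N}) and (\ref{sig2}),
\begin{align*}
h(0)\rE u=h(0)\omega\le\sigma\exp\bigl(-\tfrac\eta2\nu N\log\tfrac1\varepsilon+CN\bigr)=o(\sigma).
\end{align*}

If $\rE y>2$, then $\Lloc\ge\phi(\rE y)\ge\rE y/8\ge\omega/8\ge\sigma$.
So assume $\sum_a\mu(a)=\rE y\le2$.
Then $\|y-1\|$, $x$ and $\sum_SD_8^{4|S|}\|u_S\|^2$ are at most $e^{CN}$, by the triangle inequality.
From (\ref{hyp}) and H\"{o}lder's inequality,
\begin{align*}
(\rE\psi^8)^{1/4}\le\|\psi\|^{3/2}\Bigl(\sum_SD_8^{4|S|}\|u_S\|^2\Bigr)^{1/4}\le x^{3/4}e^{CN}.
\end{align*}
Thus there is $C_1>0$ with $x\le e^{C_1N}$ and $\rE[\psi^4|y-1|]\le e^{C_1N}x^{3/2}$.

For $0<t\le1$, apply (\ref{phi2}) to $t\psi$ on the set $\{|t\psi|\le1/n\}$.
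Outside this set, $|t\psi|\le n^3t^4\psi^4$.
With (\ref{test}), we obtain
\begin{align*}
\Lloc\ge(1-o(1))tx-(\tfrac12+o(1))t^2x-n^3e^{C_1N}t^4x^{3/2}.
\end{align*}
If $x\le e^{-3C_1N}$, the choice $t=1$ gives $\Lloc\ge(\frac12-o(1))x\ge(\frac12-o(1))\sigma$.
Otherwise, $t=e^{-C_1N}$ gives $\Lloc\ge\frac12e^{-4C_1N}$.
This exceeds $\sigma$ for small $c_0$, by (\ref{N}) and (\ref{sig2}).

\subsection{Proof of (2)}
We assign at random the sequences that dominate $\Delta_n$.
Then we bias the assignment of the other sequences to cancel the resulting error.

Put $N:=\varepsilon^2n$, $\eta':=\eta/8$ and $\Theta:=\exp((1+\eta/2)\nu N\log\frac1\varepsilon)$.
Let $\cH\subset\cA^n$ be the set of sequences whose type is within $\varepsilon^2$ of $Q^A$.
Since $p$ is not uniform, $Q^A$ stays away from $p$ as $\varepsilon\to0$.
So, for small $\varepsilon$, (\ref{weak}) gives
\begin{align}
p^n(\cH)\le e^{-cn}\le\Theta^{-7},\qquad
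Mp^n(a)\le e^{-n\delta+CN}\le b:=\Theta^{-1-2\eta'}\quad(a\in\cH). \label{heavy}
\end{align}

On $(\cA^n,p^n)$, let $\Pi$ be the projection onto the components with $|S|\le d:=\lfloor(1+\eta/4)\nu N\rfloor$.
The indicator $1_a$ of a sequence satisfies
\begin{align}
\|\Pi1_a\|^2=p^n(a)^2\sum_{|S|\le d}\prod_{j\in S}\Bigl(\frac1{p(a_j)}-1\Bigr)
\le p^n(a)^2\Bigl(\frac{Cn}{d}\Bigr)^d\le p^n(a)^2\Theta^2. \label{proj}
\end{align}
Define ${\sf T}F(e):=\sum_ap_e(a)F(a)$.
This is a contraction from $L^2(p^n)$ to $L^2(q^n)$, and ${\sf T}(F_S)=({\sf T}F)_S$.

First choose $f(a)$ independently and uniformly for $a\in\cH$. Put
\begin{align*}
F_i:=(M\cdot1\{f=i\}-1)1_{\cH},\quad k_i:=\Pi F_i,\quad
W_i:=\cH\cup\{|k_i|>\tfrac12\},\quad z_i:=k_i1_{W_i^c},\quad\bar z:=\frac1M\sum_iz_i .
\end{align*}
Then choose $f(a)$ independently for $a\notin\cH$, with $\rP\{f(a)=i\}=(1-z_i(a)+\bar z(a))/M$.
These numbers are probabilities because $|z_i|\le\frac12$.

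Given the first stage, the mean of $y_i-1$ is ${\sf T}(F_i-z_i)$ minus its average over $i$, because $\sum_iF_i=0$.
The variance of the second stage contributes at most $M\sum_{a\notin\cH}\|v_a\|^2=\Delta_n(Q^A)^n(\cH^c)$ to $\chi^2(f)$.
By symmetry among the key values,
\begin{align}
\rE_f\chi^2(f)\le\Delta_n(Q^A)^n(\cH^c)+2\rE_f\|{\sf T}(I-\Pi)F_1\|^2+2\rE_f\|k_11_{W_1}\|^2. \label{three}
\end{align}
We show that each term is exponentially smaller than $\Delta_n$.
For the first term, this follows from the definition of $\cH$.

The variables $F_1(a)$ are independent, with mean zero and variance at most $M$.
Moreover, $\sum_a\|({\sf T}1_a)_S\|^2=(\sum_{a\in\cA}p(a)^2)^n(\nu\varepsilon^2)^{|S|}$.
Hence the second term is at most $2\Delta_n$ times the probability that a binomial variable with parameters $n$ and $\nu\varepsilon^2/(1+\nu\varepsilon^2)$ exceeds $d$.
This probability is exponentially small.

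For the third term, independence and (\ref{proj}) give $\rE_f\|k_1\|^2\le\Theta^2\Delta_n$.
By (\ref{heavy}), the variable $\omega:=Mp^n(\cH\cap f^{-1}(1))$ is a sum of independent terms in $[0,b]$ and has mean at most $b$.
So $\rE_fe^{\omega/b}\le e^2$, and $\omega\le n^2b$ except with probability at most $e^{2-n^2}$.
The exceptional event is negligible because $\|k_1\|\le M$.

Outside that event, (\ref{proj}) gives $\|k_1\|\le\Theta(\omega+p^n(\cH))\le(n^2+1)\Theta^{-2\eta'}$.
By Markov's inequality and (\ref{hyp}) with $\rho=7/\eta'$,
\begin{align*}
p^n\{|k_1|>\tfrac12\}\le(2D_\rho^{d/2}\|k_1\|)^\rho\le\Theta^{-7}
\end{align*}
for small $\varepsilon$.
Thus $p^n(W_1)\le2\Theta^{-7}$.
The Schwarz inequality and (\ref{hyp}) give $\|k_11_{W_1}\|^2\le D_4^d\|k_1\|^2p^n(W_1)^{1/2}$.
So the third term is $O(\Theta^{-1}\Delta_n)$. This proves (2).

\subsection{Proof of (3) and the independent case}
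We have $K=pp^T+\varepsilon^2K_1$, where $K_1$ is a fixed positive semidefinite matrix with $K_1{\bf1}=0$ and $\Tr K_1=\nu\sum_ap(a)^2$.
For uniform $p$, the two terms have orthogonal ranges.
Hence $S(\hat K)=2\delta_\varepsilon+O(\varepsilon^2)$.
By (\ref{weak}), both $H(Q^A)$ and $\Rcr$ equal $\log|\cA|+O(\varepsilon^2)$.
Thus $\Rcr-R_x=2\delta_\varepsilon+O(\varepsilon^2)$, and Corollary \ref{c1} gives (3).

Finally, let $A$ and $E$ be independent, and let $R<\Rcr$.
If $p$ is uniform, then $R_x=\Rcr$ and Corollary \ref{c1} applies.
Otherwise, repeat the proof of (2) with $d=0$ and $\Theta=e^{\theta n}$.
Take $\theta>0$ and the radius defining $\cH$ so small that $p^n(\cH)\le\Theta^{-7}$ and $Mp^n(a)\le b$ on $\cH$.
The second term of (\ref{three}) vanishes, and the other two are bounded as before.
In both cases, $e_L(R)>e_H(R)$.

\end{document}
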